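\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Rigidity of nearly linear recurrence sequences]{On the rigidity of nearly linear recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an integer sequence of subexponential growth which satisfies a real linear recurrence up to a small error is a linear recurrence sequence. The error need not tend to zero, and its admissible size depends only on the order of the recurrence. We also settle the analogue of Pisot's problem for roots on the unit circle: if the roots of modulus greater than one are algebraic and the errors have finitely many limit points, then no characteristic root is transcendental.

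For every $|\lambda|<2$, all integer sequences with $0\le a_{n+2}+\lambda a_{n+1}+a_n<\frac12$ are periodic. The discretized rotation conjecture is this statement with $1$ in place of $\frac12$, and it remains open. For almost every $\lambda$ we reach every bound below $1$. Finally, we prove Schmidt's periodicity conjecture, in every Salem base $\beta$ of degree $d$, for expansions with digits at most $(\beta-1)/(d-2)$. The main tool is that a slowly growing sequence of lattice points cannot have distinct $k$-fold sums.
\end{abstract}

\maketitle

\section{Introduction}

When a real linear recurrence is evaluated with rounding to integers, as in the shift radix systems of \cite{ABBPT}, the result satisfies the recurrence only up to a bounded error. Let $S$ be the shift on sequences, $(Sa)_n=a_{n+1}$, and let
$$
P(x)=x^d+A_{d-1}x^{d-1}+\dots+A_0 .
$$
The \emph{errors} of $a=(a_n)_{n\ge0}$ with respect to $P$ are the terms of $P(S)a$,
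\begin{equation}\label{err}
e_n=a_{n+d}+A_{d-1}a_{n+d-1}+\dots+A_0a_n .
\end{equation}
Akiyama, Evertse and Peth\H{o} \cite{AEP} call $a$ a \emph{nearly linear recurrence sequence} (nlrs) if its errors are bounded for some $P$. The polynomials $Q\in\C[x]$ for which $Q(S)a$ is bounded form the \emph{ideal} of $a$. The zeros of a generator are the \emph{characteristic roots} of $a$, and they have modulus at least $1$ by \cite[Lemma 2.1]{AEP}. If $Q(S)a=0$ for some $Q\ne0$, then $a$ is a \emph{linear recurrence sequence} (lrs).

It was shown in \cite{AEP} that the Skolem--Mahler--Lech theorem and the finiteness theorems on common values fail for integer nlrs. We ask how small the errors must be to force an integer nlrs to be an lrs. Three well known problems are of this kind.

The first one motivated \cite{AEP}. The \emph{discretized rotation conjecture} \cite{ABPS1,AP} says that for $|\lambda|<2$ every integer sequence with
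\begin{equation}\label{rot}
0\le a_{n+2}+\lambda a_{n+1}+a_n<1\qquad(n\ge0)
\end{equation}
is periodic. It is known for eleven values of $\lambda$.

The second is \emph{Pisot's problem}, which goes back to Hardy \cite{Hardy}. Suppose that $\alpha>1$ and $\xi\ne0$, and that the distance from $\xi\alpha^n$ to the nearest integer tends to zero. Must $\alpha$ be algebraic? Equivalently, must an integer sequence with $a_{n+1}-\alpha a_n\to0$ be an lrs?

The third is \emph{Schmidt's conjecture} \cite{Schmidt}: if $\beta$ is a Salem number, then the elements of $\Q(\beta)\cap[0,1)$ have eventually periodic $\beta$-expansions.

For algebraic roots one can pass to an integer polynomial vanishing at them. This is how the bounds on fractional parts in \cite{FLP} and \cite{CYZ} arise, and such bounds deteriorate as the length of that polynomial grows. Without an algebraicity assumption, the theorems of Thue \cite{Thue}, Pisot \cite{Pisot} and their successors need a rate of decay of the errors, or a bound depending on the initial terms; see \cite[Chapter 2]{Bugeaud}.

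Our main theorem has none of these restrictions. It applies to sequences of \emph{subexponential growth}, that is, with $\limsup|a_n|^{1/n}\le1$. If the distinct zeros of $P$ on the unit circle have multiplicities $m_1,\dots,m_r$, put
$$
D(P)=\sum_{i=1}^r\frac{m_i(m_i+1)}2 .
$$
For separable $P$ this is the number of zeros on the unit circle.

\begin{theorem}\label{main}
Let $P\in\R[x]$ be monic of degree $d\ge1$, and let $k$ be a positive even integer with $k\ge D(P)$. Let $(a_n)$ be an integer sequence of subexponential growth whose errors \eqref{err} satisfy
\begin{equation}\label{small}
|e_n-e_{n'}|<\frac1k\qquad\text{for all sufficiently large }n,n'.
\end{equation}
Then $(a_n)$ is an lrs. More precisely, there is $q\ge1$ such that on each residue class modulo $q$ the terms $a_n$ are eventually given by a polynomial in $n$.

The growth condition holds automatically if $P$ has no zero of modulus greater than $1$.
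\end{theorem}

Thus an integer nlrs of subexponential growth with a characteristic root that is not a root of unity satisfies
$$
\limsup e_n-\liminf e_n\ge1/k,
$$
whatever the arithmetic nature of the coefficients.

Section \ref{sec-proof} contains the proof. Like Thue and Pisot, we find by a box principle an integer combination of shifts of $a$ whose first terms vanish, and then propagate the vanishing. The new point is to use a \emph{bounded number} of shifts, taken from an unbounded range. The errors then grow only by a constant factor.

In Section \ref{sec-pisot} we solve Pisot's problem for roots on the unit circle, in the stronger form where the errors are only assumed to have finitely many limit points. Section \ref{sec-rot} treats \eqref{rot}. We prove periodicity for every $\lambda$ when the upper bound is $\frac12$, and for almost every $\lambda$ when it is any number below $1$. We also give an effective finiteness theorem. Section \ref{sec-salem} proves Schmidt's conjecture for expansions with small digits, which in degree four means the lower half of the digits.

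None of the three problems is settled here in its original form. The method needs an interval shorter than the one produced by rounding, and it does not reach transcendental roots of modulus greater than $1$.

\section{Proof of Theorem \ref{main}}\label{sec-proof}

For a sequence $a$ we write $\mathbf a_n=(a_n,\dots,a_{n+d-1})$. We first bound these vectors in suitable coordinates. The computation is close to that of \cite[Lemma 2.1]{AEP}.

\begin{lemma}\label{growth}
Let $P\in\R[x]$ be monic of degree $d\ge1$, and let $a$ be a real sequence with bounded errors. Assume that $a$ has subexponential growth, or that $P$ has no zero of modulus greater than $1$. Then there are linearly independent linear forms $L_1,\dots,L_d$ on $\R^d$ and integers $\kappa_i\ge0$ such that
$$
L_i(\mathbf a_n)=O(n^{\kappa_i}),\qquad \kappa_1+\dots+\kappa_d=D(P).
$$
In particular $a_n=O(n^m)$, where $m=\max(0,m_1,\dots,m_r)$.
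\end{lemma}

\begin{proof}
Let $\alpha$ be a zero of $P$ of multiplicity $m_\alpha$. For $0\le j\le m_\alpha$ put $P_{\alpha,j}=P/(x-\alpha)^j$ and $u^{(j)}=P_{\alpha,j}(S)a$. Then $u^{(0)}$ is bounded, and
\begin{equation}\label{step}
u^{(j)}_{n+1}=\alpha u^{(j)}_n+u^{(j-1)}_n\qquad(1\le j\le m_\alpha).
\end{equation}
By induction on $j$, the sequence $u^{(j)}$ is bounded if $|\alpha|<1$, and is $O(n^j)$ if $|\alpha|=1$. If $|\alpha|>1$, then \eqref{step} and subexponential growth give
$$
u^{(j)}_n=-\sum_{l\ge0}\alpha^{-l-1}u^{(j-1)}_{n+l},
$$
so $u^{(j)}$ is again bounded.

By the partial fraction decomposition, the $P_{\alpha,j}$ with $j\ge1$ are a basis of the polynomials of degree less than $d$. The numbers $u^{(j)}_n$ are therefore the values at $\mathbf a_n$ of $d$ independent complex linear forms. Conjugate zeros give conjugate forms, and we replace each such pair by its real and imaginary parts.
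\end{proof}

For $k>\kappa_1+\dots+\kappa_d$ the next lemma follows at once from the box principle. To include the case of equality we add up contributions from many scales. This idea comes from Erd\H{o}s's theorem on infinite Sidon sequences \cite[Chapter II]{HR}, which was extended to sums of an even number of terms in \cite{Chen} and to higher dimensions in \cite{Cil}.

\begin{lemma}\label{sidon}
Let $\Gamma$ be a lattice in $\R^d$, let $\kappa_1,\dots,\kappa_d\ge0$, and let $k$ be a positive even integer with $k\ge\kappa_1+\dots+\kappa_d$. Let $z_1,z_2,\ldots\in\Gamma$, and suppose that the $i$-th coordinate of $z_n$ is $O(n^{\kappa_i})$ for each $i$. Then
$$
z_{s_1}+\dots+z_{s_k}=z_{t_1}+\dots+z_{t_k}
$$
for two different multisets $\{s_1,\dots,s_k\}$ and $\{t_1,\dots,t_k\}$.
\end{lemma}

\begin{proof}
Suppose not. After increasing $\kappa_1$ we may assume that $\sum\kappa_i=k=2h$. Let $\rho\le N$ be positive integers with
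\begin{equation}\label{rhoN}
N^{k-1}\le\rho^k .
\end{equation}
The constants $C_1,C_2$ below are independent of $\rho$ and $N$. Divide $\R^d$ into a grid of half-open boxes with sides $\rho^{\kappa_1},\dots,\rho^{\kappa_d}$, which we call cells. For $\mathbf s\in\{1,\dots,N\}^h$ put $\sigma(\mathbf s)=z_{s_1}+\dots+z_{s_h}$. Let $\nu(B)$ be the number of $\mathbf s$ for which $\sigma(\mathbf s)$ lies in the cell $B$.

The sum $\sum_B\nu(B)^2$ counts the pairs $(\mathbf s,\mathbf t)$ with $\sigma(\mathbf s)$ and $\sigma(\mathbf t)$ in the same cell. In at most $h^2N^{k-1}\le h^2\rho^k$ pairs, $\mathbf s$ and $\mathbf t$ have a common entry. For the other pairs, $\sigma(\mathbf s)-\sigma(\mathbf t)$ determines $\mathbf s$ and $\mathbf t$ up to the order of their entries. Indeed, if $(\mathbf s',\mathbf t')$ is a second such pair with the same difference, then by our supposition $(\mathbf s,\mathbf t')$ and $(\mathbf s',\mathbf t)$ are equal as multisets. Since neither pair has a common entry, $\mathbf s=\mathbf s'$ and $\mathbf t=\mathbf t'$ as multisets. The difference lies in $\Gamma\cap\prod_i[-\rho^{\kappa_i},\rho^{\kappa_i}]$, a set with $O(\rho^k)$ elements. Hence
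\begin{equation}\label{upper}
\sum_B\nu(B)^2\le C_1\rho^k .
\end{equation}
Also, for $\rho\le T\le N$ the points $\sigma(\mathbf s)$ with $\mathbf s\in\{1,\dots,T\}^h$ occupy at most $C_2(T/\rho)^k$ cells.

Fix integers $A\ge2$ and $L$ with $A^h\ge2\sqrt{C_1C_2}$ and $L>4C_1C_2$. Put $T_l=\rho A^l$ and $N=T_L$, with $\rho$ so large that \eqref{rhoN} holds. Let $\mathcal B_l$ be the set of cells occupied by the $\sigma(\mathbf s)$ with $\mathbf s\in\{1,\dots,T_l\}^h$. These sets increase with $l$, and
$$
\#\mathcal B_l\le C_2A^{lk},\qquad \sum_{B\in\mathcal B_l}\nu(B)\ge T_l^h .
$$
For $1\le l\le L$, the Cauchy--Schwarz inequality and \eqref{upper} give
$$
\sum_{B\in\mathcal B_{l-1}}\nu(B)\le\sqrt{C_1C_2}\;T_{l-1}^h\le\tfrac12T_l^h .
$$
A second application of the same inequality yields
$$
\sum_{B\in\mathcal B_l\setminus\mathcal B_{l-1}}\nu(B)^2\ge\frac{T_l^k}{4C_2A^{lk}}=\frac{\rho^k}{4C_2}.
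$$
Summing over $l=1,\dots,L$ contradicts \eqref{upper}.
\end{proof}

We shall use polynomials of the form
\begin{equation}\label{Q}
Q(x)=\sum_{i=1}^k\bigl(x^{s_i}-x^{t_i}\bigr).
\end{equation}

\begin{lemma}\label{relation}
Let $P$ and $k$ be as in Theorem \ref{main}, and let $a$ be an integer sequence of subexponential growth with bounded errors. For all positive integers $n_0$ and $M$ there is a non-zero polynomial \eqref{Q}, with all exponents at least $n_0$ and divisible by $M$, such that the first $d$ terms of $Q(S)a$ vanish.
\end{lemma}

\begin{proof}
Apply Lemma \ref{sidon} to $z_n=\mathbf a_{M(n+n_0)}\in\Z^d$, in the coordinates given by Lemma \ref{growth}.
\end{proof}

\begin{lemma}\label{propagate}
Let $k\ge1$, and let $a$ be an integer sequence with $|e_n-e_{n'}|<1/k$ for $n,n'\ge n_0$. Let $Q$ be as in \eqref{Q}, with all exponents at least $n_0$. If the first $d$ terms of $w=Q(S)a$ vanish, then $w=0$.
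\end{lemma}

\begin{proof}
If $w_n=\dots=w_{n+d-1}=0$, then
$$
w_{n+d}=(P(S)w)_n=\sum_{i=1}^k(e_{n+s_i}-e_{n+t_i}).
$$
This is an integer of modulus less than $1$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The errors are bounded by \eqref{small}, so the last assertion follows from Lemma \ref{growth}. By Lemmas \ref{relation} and \ref{propagate}, $Q(S)a=0$ for a non-zero $Q\in\Z[x]$. Thus $\sum a_nz^n$ is a rational function with integer Taylor coefficients. By Fatou's lemma (see \cite{Salem}), its reduced denominator can be taken in $\Z[z]$ with constant term $1$. The reciprocals of its poles are therefore algebraic integers, and they are permuted by conjugation. They have modulus at most $1$ by the growth condition. By Kronecker's theorem they are roots of unity, which gives the stated form of $a_n$.
\end{proof}

\begin{rem}
The theorem extends to complex $P$ and to sequences in the ring of integers $\mathcal O$ of an imaginary quadratic field, with the condition $k\ge2D(P)$. One applies Lemma \ref{sidon} to the lattice $\mathcal O^d\subset\R^{2d}$, and uses that non-zero elements of $\mathcal O$ have modulus at least $1$.
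\end{rem}

\section{On Pisot's problem for nlrs}\label{sec-pisot}

Pisot \cite{Pisot} proved that an integer sequence with $\sum|a_{n+1}-\alpha a_n|^2<\infty$ is an lrs. For algebraic $\alpha>1$ it is enough that the errors tend to zero, so the difficulty of his problem lies in excluding a transcendental root. We exclude transcendental roots on the unit circle without any rate of convergence.

\begin{theorem}\label{pisot}
Let $P\in\R[x]$ be monic, and suppose that its zeros of modulus greater than $1$, if any, are algebraic. Let $(a_n)$ be an integer sequence with bounded errors $(e_n)$.
\begin{itemize}
\item[(i)] If $(e_n)$ has only finitely many limit points, then all characteristic roots of $(a_n)$ are algebraic.
\item[(ii)] If $(e_n)$ converges, then $(a_n)$ is an lrs.
\end{itemize}
\end{theorem}

Part (i) has a converse. If all characteristic roots of an integer nlrs are algebraic, then its ideal contains a monic rational polynomial, and the corresponding errors take finitely many values.

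In (i) the errors need not lie in a short interval, so Lemma \ref{propagate} does not apply. The next lemma replaces it.

\begin{lemma}\label{trap}
Let $P\in\R[x]$ be monic of degree $d\ge1$, with only transcendental zeros.
\begin{itemize}
\item[(i)] The map $\Phi:\Z^{2d}\to\R^d$ that sends $(w_0,\dots,w_{2d-1})$ to its $d$ errors is injective.
\item[(ii)] For every finite non-empty $K\subset\R$ there is $\varepsilon>0$ with the following property. If an integer sequence $w$ has $\mathbf w_0=0$, and all its errors are within $\varepsilon$ of $K$, then $w$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that all $d$ errors vanish. Then $\mathbf w_j=C^j\mathbf w_0$ for $0\le j\le d$, where $C$ is the companion matrix of $P$. These $d+1$ integer vectors are linearly dependent over $\Q$, so $H(C)\mathbf w_0=0$ for a non-zero $H\in\Z[x]$. The eigenvalues of $C$ are transcendental, so $H(C)$ is invertible. Hence $\mathbf w_0=0$, and all $w_j$ vanish.

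(ii) We use the maximum norm. By (i) the set $W=\Phi^{-1}(K^d)$ is finite. Let $B\ge0$ bound the entries of its elements. Let $W'$ consist of the $v\in\Z^{2d}$ whose first $d$ entries have modulus at most $B$ and for which $\dist(\Phi(v),K^d)\le1$. Since $P$ is monic, $W'$ is finite. Choose $\varepsilon\in(0,1)$ smaller than $\dist(\Phi(v),K^d)$ for every $v\in W'\setminus W$.

If $\|\mathbf w_n\|\le B$, then $(w_n,\dots,w_{n+2d-1})$ lies in $W'$, and hence in $W$ by the choice of $\varepsilon$. Thus $\|\mathbf w_{n+1}\|\le B$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pisot}]
Write $P=P_1P_2$ with monic real factors, where the zeros of $P_1$ are algebraic and those of $P_2$ are transcendental. Choose a non-zero $H\in\R[x]$ with $G=HP_1\in\Z[x]$. Put
$$
b=G(S)a,\qquad f=P_2(S)b=H(S)e .
$$
Then $b$ is an integer sequence. The sequence $f$ is bounded, its set $K_0$ of limit points is finite, and in case (ii) it converges. It suffices to show that $b$ is bounded, and that in case (ii) it is eventually constant. If $P_2=1$, both claims are clear because $b=f$.

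Let $\deg P_2\ge1$. Since $P_2$ has no zero of modulus greater than $1$, the sequence $b$ has polynomial growth by Lemma \ref{growth}. Fix a positive even $k\ge D(P_2)$, and put
$$
K=\{x_1+\dots+x_k-y_1-\dots-y_k:\ x_i,y_i\in K_0\}.
$$
Take $\varepsilon$ from Lemma \ref{trap} for $P_2$ and $K$. Choose $n_0$ such that $\dist(f_n,K_0)<\varepsilon/(2k)$ for $n\ge n_0$. Lemma \ref{relation}, applied to $b$ and $P_2$, gives a non-zero $Q$ such that $w=Q(S)b$ begins with $\deg P_2$ zeros. The errors of $w$ with respect to $P_2$ are within $\varepsilon$ of $K$, so $w$ is bounded.

Thus both $Q$ and $P_2$ belong to the ideal of $b$. They are coprime, because the zeros of $Q$ are algebraic. So this ideal contains $1$, which means that $b$ is bounded. This proves (i).

Now $f$ takes only finitely many values. If it converges, it is eventually constant, so $P_2(S)(S-1)b$ is eventually zero. By Lemma \ref{trap} (i), so is $(S-1)b$. This proves (ii).
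\end{proof}

The same construction gives a lower bound for the limit set of any irrational multiple of the sequence modulo one.

\begin{theorem}\label{dimension}
Let $P$ and $k$ be as in Theorem \ref{main}, and suppose that $P$ has no zero of modulus greater than $1$. Let $(a_n)$ be an integer sequence with bounded errors, having a characteristic root $\alpha$ that is not a root of unity. Then for every irrational $\xi$ the set $K$ of limit points of $(\xi a_n)$ in $\R/\Z$ has upper box dimension at least $1/(2kdm)$, where $m=\max m_i$.
\end{theorem}

\begin{proof}
A zero of a non-zero polynomial \eqref{Q} is algebraic, with absolute logarithmic height at most $\log 2k$. Either $\alpha$ is transcendental, or the height of $\alpha^M$ tends to infinity with $M$. So we can fix $M$ such that $\alpha^M$ is not a zero of any such polynomial.

Let $q$ be a large denominator of a convergent of $\xi$. Choose $n_0$ such that $\dist(\xi a_n,K)\le1/(2kq)$ for $n\ge n_0$. Take $Q$ from Lemma \ref{relation} and put $w=Q(S)a$. Since $Q(\alpha)\ne0$, the sequence $w$ is unbounded. It has $\mathbf w_0=0$, and its errors are bounded independently of $q$.

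Let $V$ be the set of terms of $w$ of modulus less than $q/2$. Follow $\mathbf w_0,\mathbf w_1,\dots$ up to the first vector with an entry outside $V$, and delete all loops. What remains is a list of $l+1$ distinct vectors. They are the consecutive blocks of a finite sequence that starts with $d$ zeros and obeys the same bound on the errors. Hence \eqref{step} gives $q\ll l^m$. The first $l$ vectors lie in $V^d$, so
$$
\#V\gg q^{1/(dm)} .
$$

The points $\xi v$ with $v\in V$ are at mutual distance at least $1/(2q)$ in $\R/\Z$. If $K$ is covered by $N$ arcs of length $1/q$, then these points are covered by $N^{2k}$ arcs of length $(2k+2)/q$. Therefore $N^{2k}\gg q^{1/(dm)}$, with a constant independent of $q$.
\end{proof}

\section{Discretized rotation}\label{sec-rot}

In this section $|\lambda|<2$ and
$$
P(x)=x^2+\lambda x+1=(x-\alpha)(x-\bar\alpha),\qquad e_n=a_{n+2}+\lambda a_{n+1}+a_n .
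$$
The conjecture on \eqref{rot} is trivial for $\lambda=0,\pm1$. It has been proved for $\lambda=(\pm1\pm\sqrt5)/2$, $\pm\sqrt2$ and $\pm\sqrt3$, by means of self-inducing piecewise isometries \cite{LHV,ABPS1,ABPS2}. In all these cases $\alpha$ is a root of unity. For arbitrary $\lambda$, Akiyama and Peth\H{o} \cite{AP} proved that there are infinitely many periodic solutions, also when $[0,1)$ is replaced by $[\eta,\eta+1)$.

The next theorem concerns all solutions. It shows that the critical length of the interval lies between $\frac12$ and $1$ for every $\lambda$, and equals $1$ for almost every $\lambda$.

\begin{theorem}\label{rotation}
Let $\eta\in\R$.
\begin{itemize}
\item[(i)] For every $\lambda\in(-2,2)$, every integer sequence with $\eta\le e_n<\eta+\frac12$ for all $n$ is periodic.
\item[(ii)] For almost every $\lambda\in(-2,2)$, every integer sequence with $\eta\le e_n<\eta+1$ for all $n$ is periodic or satisfies
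$$
\liminf_{n\to\infty}\,(\eta+1-e_n)\log n=0 .
$$
In particular, for almost every $\lambda$, every integer sequence whose errors lie in an interval of length less than $1$ is periodic.
\item[(iii)] For every $\lambda\in(-2,2)$ there is an unbounded integer sequence with $0\le e_n\le1$ for all $n$.
\end{itemize}
\end{theorem}

\begin{rem}
For $\lambda=\pm\frac12,\pm\frac32$, condition \eqref{rot} is the same as $0\le e_n\le\frac12$. So closing the interval in (i) would already prove the full conjecture for these values, which belong to the family studied $p$-adically in \cite{BV}. By (iii), closing the interval in the conjecture itself makes it false for every $\lambda$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{rotation}]
The condition $\eta\le e_n<\eta+1$ says that $\mathbf a_{n+1}=F(\mathbf a_n)$, where
$$
F(x,y)=(y,\,-x-\lfloor\lambda y-\eta\rfloor).
$$
Since $F$ is a bijection of $\Z^2$, either the sequence is periodic or the vectors $\mathbf a_n$ are distinct. In particular, bounded solutions are periodic.

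\smallskip
{\bf (i)} If $\lambda$ is an integer, then $e_n$ is constant. In this case $a_n-e_0/(2+\lambda)$ solves the homogeneous recurrence, so $a$ is bounded.

Let $\lambda\notin\Z$. By Theorem \ref{main} with $k=2$, we have $a_n=\sum_{j=0}^sc_j(n)n^j$ for large $n$, where the $c_j$ are periodic rational sequences. Suppose that $s\ge1$ and $c_s\ne0$. As the errors are bounded, $P(S)c_s=0$. Then $\lambda$ is rational because $c_s$ is rational, and $\alpha$ is a root of unity because $c_s$ is periodic. This forces $\lambda\in\Z$, a contradiction. Hence $a$ is bounded.

\smallskip
{\bf (ii)} Fix integers $a_0,a_1$ and a rational $c\in(0,1)$. Let $E$ be the Borel set of those $\lambda\in(-2,2)$ for which the solution with these initial values is not periodic and satisfies
$$
\eta\le e_n\le\eta+1-\frac{c}{\log(n+2)}\qquad(n\ge0).
$$
The exceptional set is a countable union of such sets, so it suffices to show that the Lebesgue measure $|E|$ is zero.

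Let $R=2^j$ with $j\ge j_0$, where $j_0\ge2$ and $2^{j_0}>\max(|a_0|,|a_1|,|\eta|)$. Put $\delta=c/\log(4R^2+2)$. We first show that for each $\lambda\in E$ the interval $(\lambda,\lambda+2/R)$ contains an open interval of length $\delta/(4R)$ that misses $E$.

Let $a$ be the solution for $\lambda$, and let $N$ be the first index with $|a_N|\ge R$. Then $|a_N|\le4R$, and $N\le4R^2$ because the $\mathbf a_n$ are distinct. Keeping $a$ fixed, put
$$
e_n(t)=a_{n+2}+ta_{n+1}+a_n .
$$
The set $J$ of real $t$ with $e_n(t)\in[\eta,\eta+1-\delta]$ for all $n<N$ is a closed interval containing $\lambda$. Its length is at most $1/R$, since $|a_N|\ge R$.

Let $t^*$ be the right endpoint of $J$, and let $t^*<t<t^*+\delta/(4R)$. Then $e_n(t)\in(\eta-\delta,\eta+1)$ for $n<N$. Suppose that $t\in E$, with solution $a'$ and errors $e'_n$. For $n<N$ we have $e'_n\in[\eta,\eta+1-\delta]$, so $|e'_n-e_n(t)|<1$. By induction, $a'_{n+2}=a_{n+2}$ and $e'_n=e_n(t)$ for all $n<N$. This gives $t\in J$, which is false. So we have found the required interval.

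Choose $c_1\in(0,1)$ such that $\delta/12\ge c_1/j$ for all $j\ge j_0$. The middle third of that interval lies in
$$
U_j=\bigl\{t\in\R:\ c_1j^{-1}2^{-j}\le\dist(t,E)\le2^{1-j}\bigr\}\subset[-3,3].
$$
A maximal $2/R$-separated subset of $E$ has at least $R|E|/4$ points, and the corresponding intervals are disjoint. Hence
$$
|U_j|\ge\frac{c_1|E|}{4j}.
$$
On the other hand, if $U_i$ meets $U_j$ and $i\le j$, then $j-i\le\log_2(2i/c_1)$. So the function $\sum_{j\ge j_0}\mathbf 1_{U_j}/\log j$ is bounded. Integrating it gives
$$
|E|\sum_{j\ge j_0}\frac1{j\log j}<\infty .
$$
The series diverges, so $|E|=0$. The last assertion of (ii) follows by letting $\eta$ run through $\Q$.

\smallskip
{\bf (iii)} Take $\eta=0$. If $F$ has an unbounded forward orbit, we are done. Otherwise all its orbits are cycles. At a vector $(x,0)$ we may choose the next term to be $1-x$, with error $1$. This leads to $(0,1-x)=F(x-1,0)$. We then follow the cycle of $F$ until it reaches $(x-1,0)$. Repeating this step gives an unbounded sequence.
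\end{proof}

Theorem \ref{dimension} with $\xi=\lambda$ applies to the full interval as well.

\begin{cor}
Suppose that $\lambda$ is irrational and that $\alpha$ is not a root of unity. Then every solution of \eqref{rot} for which the set of limit points of $(e_n)$ has upper box dimension less than $\frac18$ is periodic.
\end{cor}

For sufficiently short intervals we can go beyond periodicity. In contrast with \cite{AP}, there are then only finitely many solutions.

\begin{theorem}\label{finite}
Suppose that there are $c>0$ and $\mu\ge1$ such that
\begin{equation}\label{dioph}
|\alpha-\zeta|\ge cq^{-\mu}
\end{equation}
for every $q\ge1$ and every root of unity $\zeta$ of order $q$. Let $k>2\mu$ be an integer and let $\eta\in\R$. Then only finitely many integer sequences satisfy $\eta\le e_n<\eta+1/k$ for all $n$. Their terms are bounded effectively in terms of $\lambda,c,\mu,k$ and $\eta$.
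\end{theorem}

\begin{proof}
Let $a\ne0$ be such a sequence. It is periodic by Theorem \ref{rotation} (i), so
$$
a_n=\sum_{\zeta\in Z}g_\zeta\zeta^n,
$$
where $Z$ is a set of $r$ roots of unity and all $g_\zeta\ne0$. Since $a$ is rational, $Z$ is closed under Galois conjugation. Fix $\varepsilon>0$ with $2\mu(1+\varepsilon)<k$. The order $q$ of any $\zeta\in Z$ satisfies $\varphi(q)\le r$, and so $q\ll r^{1+\varepsilon}$. Thus \eqref{dioph} gives $|P(\zeta)|\gg r^{-\mu(1+\varepsilon)}$.

Let $X^2$ be the mean of $a_n^2$ over a period. By Parseval's identity, $X^2=\sum|g_\zeta|^2$, while $\sum|g_\zeta P(\zeta)|^2$ is the mean of $e_n^2$. Therefore
\begin{equation}\label{X}
X\ll r^{\mu(1+\varepsilon)} .
\end{equation}

On some block of $r$ consecutive indices, the mean of $a_n^2+a_{n+1}^2$ is at most $2X^2$. At least $r/2$ indices of this block satisfy $|a_n|,|a_{n+1}|\le2X$. Different multisets of $k$ such indices give different sums of the vectors $\mathbf a_n$. Otherwise Lemma \ref{propagate} would give $Q(S)a=0$, where $Q$ is a power of $x$ times a non-zero polynomial of degree less than $r$. This is impossible, since $Q$ would vanish on $Z$. Hence
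$$
\frac{(r/2)^k}{k!}\le(4kX+1)^2 .
$$
Together with \eqref{X}, this bounds $r$. It therefore bounds $X$, the period and all the terms.
\end{proof}

\begin{cor}
For almost every $\lambda$, the conclusion of Theorem \ref{finite} holds with $k=5$. If $\lambda$ is algebraic and $\alpha$ is not a root of unity, it holds with an effectively computable $k=k(\lambda)$.
\end{cor}

\begin{proof}
By the Borel--Cantelli lemma, \eqref{dioph} holds with $\mu=9/4$ for almost every $\lambda$. In the algebraic case, lower bounds for linear forms in logarithms \cite{Matveev} give effective $c>0$ and $\mu\ge1$ with $|\alpha^q-1|\ge cq^{1-\mu}$ for all $q\ge1$. Since $|\alpha^q-1|\le q|\alpha-\zeta|$, this implies \eqref{dioph}.
\end{proof}

\section{Expansions in Salem bases}\label{sec-salem}

A Salem number is an algebraic integer $\beta>1$ of even degree $d\ge4$ whose conjugates are $\beta$, $\beta^{-1}$ and $d-2$ numbers on the unit circle. Schmidt \cite{Schmidt} proved that, for a Pisot number $\beta$, every element of $\Q(\beta)\cap[0,1)$ has a finite orbit under $x\mapsto\beta x\bmod1$. He conjectured the same for Salem numbers.

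Boyd \cite{Boyd4} proved that the orbit of $1$ is finite when $d=4$. His probabilistic model \cite{Boyd6} suggests that the conjecture fails in large degree. Other results deal with expansions that have long repetitions \cite{AB} or few non-zero digits \cite{Kaneko}. We restrict only the size of the digits, and the result holds in every degree.

\begin{theorem}\label{salem}
Let $\beta$ be a Salem number of degree $d$, let $(c_n)_{n\ge1}$ be a bounded integer sequence, and put $x_n=\sum_{j\ge1}c_{n+j}\beta^{-j}$. Suppose that $x_0\in\Q(\beta)$ and that
$$
|x_n-x_{n'}|<\frac1{d-2}\qquad\text{for all }n,n'\ge n_0 .
$$
Then $(c_n)$ is eventually periodic.
\end{theorem}

For the greedy expansion of $x_0\in[0,1)$, the sequence $(x_n)$ is the orbit of $x_0$. So Schmidt's conjecture holds for every orbit that eventually stays in a half-open interval of length $1/(d-2)$.

\begin{proof}
We have
\begin{equation}\label{beta}
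x_{n+1}=\beta x_n-c_{n+1}.
\end{equation}
Hence all $x_n$ lie in $\Gamma=q^{-1}\Z[\beta]$ for a fixed integer $q\ge1$. The embeddings of $\Q(\beta)$ make $\Gamma$ a lattice in $\R^2\times\C^{(d-2)/2}$. The first real coordinate of $x_n$ is bounded by definition. Conjugating \eqref{beta} shows that the second is bounded too, and that the complex coordinates are $O(n)$.

Thus Lemma \ref{sidon} applies to $z_n=x_{n+n_0}$ with the even number $k=d-2$. It gives a non-zero polynomial \eqref{Q}, with exponents at least $n_0$, such that $y=Q(S)x$ has $y_0=0$. By hypothesis $|y_n|<1$ for all $n$, and by \eqref{beta} we have $y_{n+1}-\beta y_n\in\Z$. So $y=0$ by induction. By \eqref{beta} the digits satisfy the same linear recurrence. As they take finitely many values, they are eventually periodic.
\end{proof}

\begin{cor}
Let $\beta$ be a Salem number of degree $d$, and let $H$ be an integer with $1\le H\le(\beta-1)/(d-2)$. If $c_n\in\{0,1,\dots,H\}$ for all $n$, then $\sum_{n\ge1}c_n\beta^{-n}$ lies in $\Q(\beta)$ if and only if $(c_n)$ is eventually periodic.
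\end{cor}

\begin{proof}
An eventually periodic sequence clearly gives an element of $\Q(\beta)$. For any other sequence we have $0<x_n<H/(\beta-1)\le1/(d-2)$ for all $n$. Theorem \ref{salem} then shows that $x_0\notin\Q(\beta)$.
\end{proof}

This determines the points of $\Q(\beta)$ in a Cantor set of Hausdorff dimension $\log(H+1)/\log\beta$. For fixed $d$ and the largest admissible $H$, this dimension tends to $1$ as $\beta\to\infty$.

\end{document}
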